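\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\av}{\mathrm{av}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title[Nonrelativistic limit in the energy space]{Nonrelativistic limit of the nonlinear Maxwell-Klein-Gordon and Yang-Mills-Higgs equations in the energy space}
\author{Claude}
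\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the nonlinear Schr\"odinger-Poisson system with positron-electron interaction from the nonlinear Maxwell-Klein-Gordon equations on $\R^{1+3}$ as the speed of light tends to infinity. The convergence is strong in the energy space and holds on every compact interval of existence of the limit solution. It is valid for large data and for all focusing or defocusing powers $1<p\le5$, including the energy-critical one. This is the abelian case of a theorem for the Yang-Mills-Higgs equations with an arbitrary compact gauge group, whose limit is a non-abelian Schr\"odinger-Poisson system. The proof rests on a gauge invariant particle number which is almost conserved. It uses no null form estimates and applies to weak solutions.
\end{abstract}

\subjclass[2020]{35Q40, 35Q55, 35B25, 70S15}
\keywords{nonrelativistic limit; Maxwell-Klein-Gordon; Yang-Mills-Higgs; Schr\"odinger-Poisson}
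\maketitle

\section{Introduction}

The subject of this paper is the validity of the system
\begin{equation}\label{SP}
2i\dot v_\pm-\Delta v_\pm+2(\phi_{v_\pm}-\phi_{v_\mp})v_\pm-\frac1{2\pi}\int_0^{2\pi}g(v_\pm+e^{i\theta}\overline{v_\mp})\,d\theta=0,
\end{equation}
where $v_\pm:\R^{1+3}\to\C$ and $\phi_v=(4\pi|\cdot|)^{-1}*|v|^2$. Jin and Seok \cite{JS} studied its solitary waves, allowing more general coupling constants. Their motivation was that \eqref{SP} is the formal limit, as $c\to\infty$, of the nonlinear Maxwell-Klein-Gordon equations
\begin{equation}\tag{NMKG}
D_\mu D^\mu\psi=c^2\psi-g(\psi),\qquad \partial^\nu F_{\mu\nu}=\tfrac1c\im(\psi\overline{D_\mu\psi}),
\end{equation}
under the decomposition $\psi\approx e^{ic^2t}v_++e^{-ic^2t}\overline{v_-}$ into positron and electron parts.

As is pointed out in \cite{JS}, the limit has been justified when one of the two interactions is absent. Without the gauge field, convergence in the energy space for subcritical nonlinearities is due to Machihara, Nakanishi and Ozawa \cite{MNO} and, with both parts present, to Masmoudi and Nakanishi \cite{MN}. We refer to \cite{N} for the relation between the critical equations, and to \cite{BLZ,Be,P} for rates and long times. The case $g=0$ was settled by Masmoudi and Nakanishi \cite{MN1} and by Bechouche, Mauser and Selberg \cite{BMS}, using bilinear estimates in the spirit of Klainerman and Machedon \cite{KM}. With both interactions, the limit of electrostatic solitary waves was obtained in \cite{JS1}. To our knowledge, the limit of the Cauchy problem has remained open, and so has the corresponding problem for a non-abelian gauge field. For the Cauchy theory of the latter at fixed $c$, see \cite{EM,K,KM1,Te}.

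We solve both problems. Let $G$ be a compact Lie group whose Lie algebra $\g$ carries an invariant inner product, and let $V$ be a finite dimensional orthogonal representation of $G$. For $y,y'\in V$, define $y\wedge y'\in\g$ by
\[
(y\wedge y')\cdot X=Xy\cdot y'\qquad(X\in\g).
\]
We write $f=\nabla W$, where the potential $W$ satisfies
\begin{itemize}
\item[(W)] $W\in C^2(V)$ is $G$-invariant, $W(0)=0$ and $\nabla W(0)=0$. On $\{|y|>1\}$, it is of class $C^3$ and $|\nabla^3W(y)|\le C|y|^3$.
\end{itemize}
There is no sign condition, so any real linear combination of powers $|y|^{p+1}$ with $1<p\le5$ is allowed. For $\g$-valued $A_0$ and $A=(A_1,A_2,A_3)$, set $D_t=\partial_t+A_0$ and $D_j=\partial_j+A_j$, where $\g$ acts on itself by the bracket. Repeated indices are summed, and
\[
B_i=c\,\epsilon_{ijk}\big(\partial_jA_k+\tfrac12[A_j,A_k]\big),\qquad(\curl_AB)_i=\epsilon_{ijk}D_jB_k .
\]
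The Yang-Mills-Higgs equations with unit mass read, in the Coulomb gauge,
\begin{equation}\tag{YMH}
\left\{\begin{aligned}
D_t\psi&=c^2\chi, & D_t\chi&=D_jD_j\psi-c^2\psi-f(\psi),\\
\partial_tA&=E+DA_0, & D_tE&=-c\curl_AB-\psi\wedge D\psi,\\
\dv A&=0, & D_jE_j&=-\psi\wedge\chi .
\end{aligned}\right.
\end{equation}
For $G=U(1)$, $V=\C$ and $f=-g$, this is (NMKG), the usual vector potential being $cA$. The energy of $U=(\psi,\chi,A,E)$ is
\[
\En(U)=\frac12\|\Theta(U)\|_{L^2}^2+\int_{\R^3}W(\psi)\,dx,\qquad\Theta(U)=(c\psi,\,c\chi,\,D\psi,\,E,\,B).
\]

The limit system is an equation for $u:\R^{1+3}\to V\oplus iV$, namely
\begin{equation}\label{lim}
2i(\partial_t+\Phi_u)u-\Delta u+2f_\av(u)=0,\qquad-\Delta\Phi_u=\re u\wedge\im u,
\end{equation}
where $\Phi_u\in\dot H^1(\R^3;\g)$ and
\[
f_\av(u)=\frac1{2\pi}\int_0^{2\pi}e^{-i\theta}f\big(\re(e^{i\theta}u)\big)\,d\theta .
\]
Each $u_0\in H^1$ gives rise to a unique maximal solution $u\in C([0,T^*);H^1)$; see Lemma \ref{limsys}.

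Let $\alpha(A)=\|\ad A\|_{L^3}$, which vanishes if $G$ is abelian. Let $S$ be the best constant in $S\|r\|_{L^6}^2\le\|\nabla r\|_{L^2}^2$, and let $\gamma=\limsup_{|y|\to\infty}|y|^{-6}\max\{-W(y),0\}$.

\begin{defn}
A \emph{state} is an element $U=(\psi,\chi,A,E)$ of $\mathcal H=H^1\times L^2\times\dot H^1\times L^2$ which satisfies $\alpha(A)<\infty$ and the last line of (YMH). A \emph{solution} on $I=[0,T]$ or $[0,T)$ is a weakly continuous curve of states with $\alpha(A)$ locally bounded, together with $A_0\in L^\infty_{loc}(I;\dot H^1)$, such that (YMH) holds in the sense of distributions and, for all $t\in I$,
\begin{itemize}
\item[(E1)] $\En(U(t))\le\En(U(0))$;
\item[(E2)] $\gamma\limsup_{s\downarrow t}\|\psi(s)-\psi(t)\|_{L^6}^4\le S/4$ if $t<T$.
\end{itemize}
\end{defn}

Condition (E2) is void for $p<5$ and for the defocusing quintic power. Strongly continuous solutions which conserve energy satisfy both conditions. To a solution we associate
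\begin{equation}\label{zv}
z=\psi-i\Lambda^{-1}\chi,\qquad v=e^{-ic^2t}z,\qquad\text{where }\Lambda=(1-c^{-2}\Delta)^{1/2}.
\end{equation}
Let $\PP$ be the projection onto divergence free fields. We let $c$ tend to infinity along a sequence and consider initial states $U^c=(\psi^c,\chi^c,A^c,E^c)$ such that
\begin{itemize}
\item[(D1)] $\psi^c-i\Lambda^{-1}\chi^c\to u_0$ in $H^1$;
\item[(D2)] $(\PP E^c,c\curl A^c)$ converges in $L^2$ or, more generally, is bounded in $L^2$ and its part with frequencies above $\lambda_c$ tends to zero in $L^2$ for some $\lambda_c=o(c^{1/2})$;
\item[(D3)] $\alpha(A^c)\to0$.
\end{itemize}
Condition (D3) is automatic if $G$ is abelian or if $cA^c$ is bounded in $H^1$. Such data exist for every $u_0\in H^1$: take $A^c=0$ and a gradient field $E^c$. We denote by $(E^f,B^f)$ the free radiation field,
\[
\partial_tE^f=-c\curl B^f,\qquad\partial_tB^f=c\curl E^f,\qquad(E^f,B^f)(0)=(\PP E^c,c\curl A^c).
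\]
Our main result is the following.

\begin{thm}\label{main}
Assume {\rm(W)} and {\rm(D1)--(D3)}. Let $u\in C([0,T^*);H^1)$ be the maximal solution of \eqref{lim} with $u(0)=u_0$, and let $T<T^*$. Then for large $c$, {\rm(YMH)} has a solution on $[0,T]$ with initial state $U^c$, and every solution with this initial state on a shorter interval extends to $[0,T]$. For any choice of such solutions,
\[
\sup_{0\le t\le T}\Big(\|v-u\|_{H^1}+\|E+\nabla\Phi_u-E^f\|_{L^2}+\|B-B^f\|_{L^2}\Big)\to0
\]
and $A_0\to\Phi_u$ in $L^\infty(0,T;\dot H^1)$ as $c\to\infty$.
\end{thm}

In the abelian case we obtain the derivation of \eqref{SP}. As in \cite{JS}, the positron and electron parts of a solution of (NMKG) are
\[
v^c_+=\tfrac12e^{-ic^2t}(\psi-i\Lambda^{-1}\chi),\qquad v^c_-=\tfrac12e^{-ic^2t}(\overline\psi-i\Lambda^{-1}\overline\chi).
\]

\begin{thm}\label{abel}
Let $g(\psi)=\pm|\psi|^{p-1}\psi$ with $1<p\le5$. Consider initial states for {\rm(NMKG)} which satisfy {\rm(D2)} and for which $v_\pm^c(0)$ converge in $H^1$. Let $(v_+,v_-)$ be the maximal $H^1$ solution of \eqref{SP} with the limiting data, and let $T^*$ be its existence time. Then for each $T<T^*$ and all large $c$, {\rm(NMKG)} has a solution on $[0,T]$, and any such solutions satisfy
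\[
v^c_\pm\to v_\pm\ \text{ in }L^\infty(0,T;H^1),\qquad A_0\to\phi_{v_-}-\phi_{v_+}\ \text{ in }L^\infty(0,T;\dot H^1).
\]
\end{thm}

\begin{rmk}
In particular, let $e^{-i\lambda t/2}(u_1,u_2)$ be an $H^1$ solitary wave of \eqref{SP}, for instance a ground state from \cite{JS}. If $v^c_\pm(0)$ converge to $u_1,u_2$ and (D2) holds, then
\[
\psi=e^{i(c^2-\lambda/2)t}u_1+e^{-i(c^2-\lambda/2)t}\overline{u_2}+o(1)\quad\text{in }H^1
\]
on every bounded time interval.
\end{rmk}

\begin{rmk}
The restriction $p\le5$ is natural. Let $p>5$ with the focusing sign. Take real data at rest, with no gauge field, equal to $M\gg c^{2/(p-1)}$ on a ball of radius $CM^{-(p-1)/2}$ and cut off on the same scale. Their $H^1$ norm is $O(M^{(5-p)/4})$, so the limit solution is zero. By finite speed of propagation, however, the classical solution blows up in time $O(c^{-1}M^{-(p-1)/2})$.
\end{rmk}

\begin{rmk}
We do not prove that weak solutions are unique at fixed $c$; the theorems apply to all of them. When $G=U(1)$ and $g=0$, the theorem of \cite{BMS} on strong solutions needs only the boundedness in (D2). In this respect it is not contained in Theorem \ref{abel}.
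\end{rmk}

Let us explain the proof. To leading order, the energy is $c^2$ times the total number of particles. This number is not conserved, so the energy alone gives only $\|\nabla\psi\|_{L^2}=O(c)$. We introduce the gauge invariant particle number
\begin{equation}\label{N}
N=\|\psi\|_{L^2}^2-\tfrac12\la R\psi,\psi\ra+\tfrac12\la R\chi,\chi\ra,\qquad R=\Big(1-\frac{D_jD_j}{2c^2}\Big)^{-1},
\end{equation}
and show that $\En-c^2N$ controls the $H^1$ norm uniformly in $c$. The gauge field enters $dN/dt$ only through one explicit term, which oscillates and in which both scalar factors are smoothed by $R$. For this reason, Strichartz estimates with a loss of derivatives are sufficient, and the Yang-Mills field never has to be estimated beyond its energy. We obtain these estimates, also at the critical power, by cutting time into intervals adapted to each frequency.

Such subdivisions of time go back to Bahouri and Chemin \cite{BC} and Tataru \cite{Ta}; see also \cite{KTz}. The use of an almost conserved quantity is reminiscent of the $I$-method \cite{CKSTT}. The variables \eqref{zv} and the splitting at frequency $c$ are taken from \cite{BMS,MNO,MN,MN1}.

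The paper is arranged as follows. Section \ref{s2} contains linear estimates and the basic properties of \eqref{lim}. In Section \ref{s3} we bound solutions which stay near $u$, and in Section \ref{s4} we show by means of $N$ that they converge to $u$. Theorems \ref{main} and \ref{abel} are proved in Section \ref{s5}. Local weak solutions are constructed in Appendix \ref{app}.

\section{Linear estimates and the limit system}\label{s2}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$, $L^qL^r$ for $L^q_tL^r_x$, and $\la\cdot,\cdot\ra$ for the real $L^2$ pairing. Let $P_{\le\lambda}$ be the usual smooth radial frequency cutoff, with symbol $1$ for $|\xi|\le\lambda$ and $0$ for $|\xi|\ge2\lambda$. We put $P_{>\lambda}=1-P_{\le\lambda}$, $r_\lambda=P_\lambda r=(P_{\le\lambda}-P_{\le\lambda/2})r$ and
\[
r_l=P_{\le c}r,\qquad r_h=r-r_l=\sum_{k\ge1}r_{2^kc}.
\]
The operators $\Lambda^{-1}$ and $c^{-1}\nabla\Lambda^{-1}$ are bounded on $L^q$, $1<q<\infty$, uniformly in $c$. We often use the Gagliardo-Nirenberg inequalities
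\begin{equation}\label{GN}
\|r\|_\infty\lesssim\|r\|_6^{1/2}\|\nabla r\|_6^{1/2},\qquad\|r\|_\infty\lesssim\|r\|_2^{1/4}\|\nabla r\|_6^{3/4}.
\end{equation}
By (W), we have $|f'(y)|\lesssim1+|y|^4$ and $Xy\cdot f(y)=0$ for $X\in\g$.

Let $q(\theta,t)$ be continuous and $2\pi$-periodic in $\theta$, with $\sup_\theta|q|\in L^1(0,T)$, and let $q_\av(t)$ be its mean in $\theta$. Approximation by trigonometric polynomials and the Riemann-Lebesgue lemma give
\begin{equation}\label{avg}
\int_0^tq(c^2s,s)\,ds\to\int_0^tq_\av(s)\,ds\quad\text{uniformly on }[0,T].
\end{equation}

If $\dv A=0$, then on $\g$-valued functions $\partial_jD_j=D_j\partial_j=\Delta+[A_j,\partial_j\,\cdot\,]$, and
\begin{equation}\label{Bcurl}
\|B-c\curl A\|_2\lesssim c\,\alpha(A)\|\nabla A\|_2 .
\end{equation}
By the H\"older and Sobolev inequalities, we may fix $\ep_0>0$ such that $\alpha(A)\le2\ep_0$ implies that $c\|\nabla A\|_2\le2\|B\|_2$ and that
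\begin{equation}\label{ell}
\partial_jD_j:\dot H^1\to\dot H^{-1}\quad\text{and}\quad\partial_jD_j:\dot H^1\cap\dot H^2\to\dot H^{-1}\cap L^2
\end{equation}
are isomorphisms with uniformly bounded inverses.

\subsection{Strichartz estimates}

\begin{lem}\label{str}
Let $\partial_tz=ic^2\Lambda z+F$ on an interval with left endpoint $t_0$. Uniformly in $c$ and in the interval,
\begin{equation}\label{strl}
\|z_l\|_{L^2L^6}\lesssim\|z(t_0)\|_2+\|F\|_{L^1L^2+L^{4/3}L^{3/2}+L^2L^{6/5}}.
\end{equation}
If $F=F_1+F_2$ and $\lambda\ge c$, then
\begin{equation}\label{strh}
\|z_\lambda\|_{L^3L^6}\lesssim c^{-\frac13}\lambda^{\frac23}\Big(\|z_\lambda(t_0)\|_2+\|P_\lambda F_1\|_{L^1L^2}+(\lambda/c)^{\frac5{12}}\|P_\lambda F_2\|_{L^{4/3}L^{3/2}}\Big).
\end{equation}
Moreover, for all $\lambda>0$,
\begin{equation}\label{strw}
\|P_{\le\lambda}(E^f,B^f)\|_{L^6L^3}\lesssim c^{-\frac16}\lambda^{\frac13}\|(E^f,B^f)(0)\|_2 .
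\end{equation}
\end{lem}

\begin{proof}
The change of variables $(t,x)\mapsto(c^2t,cx)$ reduces the lemma to $c=1$. We recall the stationary phase bounds (see \cite[Section 2.5]{NS})
\[
\|e^{it\Lambda}P_{\le2}\|_{L^1\to L^\infty}\lesssim|t|^{-3/2},\qquad\|e^{it\Lambda}P_\lambda\|_{L^1\to L^\infty}\lesssim\min\{\lambda^2|t|^{-1},\lambda^{5/2}|t|^{-3/2}\}\quad(\lambda\gtrsim1).
\]
The first one gives \eqref{strl} by the theorem of Keel and Tao \cite{KT}. By the second one and the $TT^*$ argument, $e^{it\Lambda}P_\lambda$ maps $L^2$ to $L^3L^6$ with norm $O(\lambda^{2/3})$ and to $L^4L^3$ with norm $O(\lambda^{5/12})$. Duality and the Christ-Kiselev lemma \cite{CK} yield \eqref{strh}. Finally, \eqref{strw} is the Strichartz estimate for the wave admissible pair $(6,3)$.
\end{proof}

\subsection{The limit system}
For a solution $u$ of \eqref{lim}, we write
\begin{equation}\label{theta}
e^{i\theta}u=\psi_\theta-i\chi_\theta,\qquad q(\theta,t)=\tfrac12\la\nabla f(\psi_\theta),\nabla\chi_\theta\ra,
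\end{equation}
where $\psi_\theta,\chi_\theta$ take values in $V$.

\begin{lem}\label{limsys}
For $u_0\in H^1$, the system \eqref{lim} has a unique maximal solution $u\in C([0,T^*);H^1)$. For $T<T^*$, the following hold on $[0,T]$.
\begin{itemize}
\item[(i)] $\nabla u\in L^2L^6$ and $u\in L^4L^\infty$.
\item[(ii)] There is $\ep_1>0$, depending only on $W$, such that a weakly continuous solution $w$ with $w(0)=u_0$ and $\|w-u\|_{L^\infty H^1}\le\ep_1$ equals $u$.
\item[(iii)] $\|u(t)\|_2=\|u_0\|_2$ and
\begin{equation}\label{limen}
\Big[\tfrac14\|\nabla u\|_2^2+\tfrac12\|\nabla\Phi_u\|_2^2\Big]_0^t=-\int_0^tq_\av\,ds .
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
The equation is $\partial_tu=-\frac i2\Delta u+\mathcal G(u)$, where $\mathcal G(u)=-\Phi_uu+if_\av(u)$. We have
\begin{equation}\label{Phi}
\|\Phi_u\|_\infty+\|\nabla\Phi_u\|_3\lesssim\|u\|_{H^1}^2,\qquad\|\nabla(\Phi_u-\Phi_w)\|_2\lesssim(\|u\|_3+\|w\|_3)\|u-w\|_2 .
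\end{equation}
On $[0,\tau]$, consider the set where $\|u\|_{L^\infty H^1}\le M=1+2\|u_0\|_{H^1}$ and $\|\nabla u\|_{L^2L^6}\le\eta$. It is complete for the metric of $L^\infty L^2$. By \eqref{GN} and \eqref{Phi}, its elements satisfy
\[
\|\mathcal G(u)\|_{L^1H^1}\lesssim M^3(\tau+\eta^2),\qquad\|\mathcal G(u)-\mathcal G(w)\|_{L^1L^2}\lesssim M^2(\tau+\eta^2)\|u-w\|_{L^\infty L^2}.
\]
If $\eta$ and then $\tau$ are small, the Strichartz estimates \cite{KT} show that the Duhamel map is a contraction of this set. This gives a local, and hence a maximal, solution with property (i).

For (ii), let $r=w-u$. Since $|f_\av(w)-f_\av(u)|\lesssim(1+|u|^4+|r|^4)|r|$, the endpoint Strichartz estimate on $[0,t]$ gives
\[
\|r\|_{L^\infty L^2}+\|r\|_{L^2L^6}\le C_u\int_0^t(1+\|u\|_\infty^4)\|r\|_2\,ds+C\ep_1^4\|r\|_{L^2L^6}.
\]
Thus $r=0$ by Gronwall's inequality. Uniqueness in $C_tH^1$ follows by continuity.

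Since $\chi_\theta=\partial_\theta\psi_\theta$, the quantity $\la u,if_\av(u)\ra$ is the mean of $-\partial_\theta\int W(\psi_\theta)$, which is zero. So the mass is conserved. Write $\Phi=\Phi_u$. As $\mathcal G(u)\in L^1H^1$ and $\g$ acts by skew-symmetric maps,
\[
\frac d{dt}\frac14\|\nabla u\|_2^2=\frac12\la\nabla u,\nabla\mathcal G(u)\ra=-\frac12\la(\partial_j\Phi)u,\partial_ju\ra-q_\av .
\]
Next, $X\cdot(\re u\wedge\im u)=\frac12\,iXu\cdot u$ and $\la\Phi u,f_\av(u)\ra=0$. Since $\Phi u\in C_tH^1$ and $\partial_tu\in C_tH^{-1}$, it follows that
\[
\frac d{dt}\frac12\|\nabla\Phi\|_2^2=\la i\Phi u,\partial_tu\ra=\frac12\la(\partial_j\Phi)u,\partial_ju\ra .
\]
The sum of the two identities is \eqref{limen}.
\end{proof}

\section{Uniform bounds near the limit solution}\label{s3}

In this section and the next, the hypotheses of Theorem \ref{main} are in force and $\Phi=\Phi_u$. For a solution with initial state $U^c$, set
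\[
\tilde E=E+\nabla\Phi-E^f,\quad\tilde B=B-B^f,\quad\delta(t)=\|v-u\|_{H^1}+\|\tilde E\|_2+\|\tilde B\|_2+\alpha(A).
\]
We have $-\psi\wedge\chi=\re z\wedge\Lambda\im z$, $\re z\wedge\im z=\re v\wedge\im v$ and $\|(\Lambda-1)z\|_2\le c^{-1}\|\nabla z\|_2$. Hence the Gauss law, estimated in $L^{6/5}$, gives
\begin{equation}\label{gauss}
\|(1-\PP)E+\nabla\Phi_v\|_2\lesssim\alpha(A)\|E\|_2+c^{-1}\|v\|_{H^1}^2 .
\end{equation}
Together with \eqref{Bcurl}, \eqref{Phi} and (D1)--(D3), this shows that $E^c$ is bounded in $L^2$ and that $\delta(0)\to0$.

We now assume that, along some subsequence of $c$, we are given solutions on intervals $[0,T_c]\subset[0,T]$ with
\begin{equation}\label{boot}
\delta(t)\le\ep\quad\text{for }0\le t\le T_c .
\end{equation}
Here $\ep<\min\{1,\ep_0,\ep_1\}$ is a small constant independent of $c$. Implicit constants and $C$ may depend on $G,V,W,u,T$ and the bound in (D2), but not on $c$, $t$ or $\ep$. Constants $C_\ep$ may also depend on $\ep$. Space-time norms are taken over $[0,T_c]$, and $o(1)$ tends to zero uniformly on $[0,T_c]$ as $c\to\infty$.

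\subsection{Bounds for the gauge field}
Let $H=-D_jD_j$, so that $H+\Delta=-2A_j\partial_j-A_jA_j$.

\begin{lem}\label{gauge}
We have $c\|\nabla A\|_2+\|\nabla A_0\|_2\lesssim1$ and
\begin{gather}
\alpha(A)+\|B-c\curl A\|_2+\|\nabla(A_0-\Phi_v)\|_2=o(1),\label{small}\\
\|\partial_tE+c^2\curl\curl A\|_{3/2}+\|\partial_t(c\curl A)-c\curl E\|_{3/2}\lesssim1 .\label{maxw}
\end{gather}
Moreover,
\begin{equation}\label{zeq}
\partial_tz=ic^2\Lambda z+\Gamma+i\Lambda^{-1}f(\psi),\qquad\Gamma=-A_0\psi+i\Lambda^{-1}\big(A_0\chi+(H+\Delta)\psi\big),
\end{equation}
and $\|\nabla\Gamma\|_{3/2}\lesssim1$.
\end{lem}

\begin{proof}
By \eqref{boot}, $\|z\|_{H^1}+\|E\|_2+\|B\|_2\lesssim1$, and so $c\|\nabla A\|_2\lesssim1$. The divergence of the equation for $A$ is $\partial_jD_jA_0=-\dv E$. Hence $\|\nabla A_0\|_2\lesssim1$ by \eqref{ell}, and $\|\partial_tA\|_2\lesssim1$. Interpolating between $L^2$ and $L^6$, we find $\|A(t)-A(0)\|_3\lesssim c^{-1/2}$. Thus $\alpha(A)=o(1)$. The rest of \eqref{small} follows from \eqref{Bcurl}, \eqref{gauss} and $\nabla A_0=-(1-\PP)(E+[A,A_0])$.

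By (YMH), the first expression in \eqref{maxw} is pointwise
\[
O\big(|A_0||E|+c^2|A||\nabla A|+c|A||B|+|\psi||D\psi|\big),
\]
and the second one equals $c\curl[A,A_0]$. Every term is a product of a factor bounded in $L^6$ and a factor bounded in $L^2$.

Equation \eqref{zeq} is the first line of (YMH). Since $\chi=-\Lambda\im z$, we have $\|\chi_l\|_{H^1}+c\|\chi_h\|_2\lesssim1$. Therefore
\[
\|\nabla\Gamma\|_{3/2}\lesssim\|\nabla(A_0\psi)\|_{3/2}+\|\nabla(A_0\chi_l)\|_{3/2}+c\|A_0\chi_h\|_{3/2}+c\|(H+\Delta)\psi\|_{3/2}\lesssim1 .\qedhere
\]
\end{proof}

\subsection{Space-time bounds for the scalar field}
No space-time integrability is assumed in the definition of a solution. The next proposition recovers what we need.

\begin{prop}\label{beta}
If $\ep$ is small enough and $c$ is large, then
\[
\beta(t):=1+\|\nabla u\|_6^2+\|\nabla z_l\|_6^2+c^2\|z_h\|_6^3\quad\text{satisfies}\quad\int_0^{T_c}\beta\,dt\le C_\ep .
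\]
\end{prop}

\begin{proof}
Put $\sigma=\|\nabla z_l\|_6$, $\mathcal X=\int\sigma^2dt$ and $\mathcal Y=c^2\int\|z_h\|_6^3dt$. For each $c$, these are finite by the Bernstein and Sobolev inequalities. Choose $\lambda_0$ with $\|P_{>\lambda_0}u\|_{L^\infty(0,T;H^1)}\le\ep$. For $c\ge2\lambda_0$, let $\psi_m=P_{>\lambda_0}\psi_l$. Then $\|P_{>\lambda_0}z\|_{H^1}\le2\ep$, and by \eqref{GN},
\[
|\psi_l|\le C_\ep+|\psi_m|,\quad\|\psi_m\|_6+\|z_h\|_6+c\|z_h\|_2\lesssim\ep,\quad\|\psi_m\|_\infty^2\lesssim\ep\sigma,\quad\|\psi_m\|_{12}^4\lesssim\ep^3\sigma .
\]
We can write $f(\psi)=f(\psi_l)+F'+F''$, where $|F'|\lesssim(1+|\psi_l|^4)|\psi_h|$ and $|F''|\lesssim|\psi_h|^5$. With $\omega=|\nabla\psi_l|+c|\psi_h|$, H\"older's inequality gives
\begin{equation}\label{omega}
\begin{gathered}
|\nabla f(\psi_l)|+c|F'|\le C_\ep\omega+C|\psi_m|^4\omega,\\
\|\omega\|_2\lesssim1,\qquad\big\||\psi_m|^4\omega\big\|_{6/5}\lesssim\ep^4\sigma,\qquad\big\||\psi_m|^4\omega\big\|_2\lesssim\ep^3\sigma^2 .
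\end{gathered}
\end{equation}
Also $\|cF''\|_{6/5}^2\lesssim\ep^7c^2\|z_h\|_6^3$. Applying \eqref{strl} to the gradient of \eqref{zeq}, we obtain
\begin{equation}\label{X}
\mathcal X\le C_\ep+C\ep^8\mathcal X+C\ep^7\mathcal Y .
\end{equation}

We turn to the high frequencies. Let $n_j(t)=\|z_{2^jc}\|_6\lesssim\ep$ for $j\ge1$. For $\mu=2^jc$, Bernstein's inequality and interpolation give
\[
\|z_\mu\|_{10}\lesssim\mu^{\frac15}\ep^{\frac25}n_j^{\frac35},\qquad\|z_\mu\|_5\le\|z_\mu\|_2^{\frac1{10}}n_j^{\frac9{10}}\lesssim\mu^{-\frac1{10}}\ep^{\frac25}n_j^{\frac35}.
\]
Fix $\lambda=2^kc$ with $k\ge1$. Split $F''$ into two pieces, bounded by $C|\sum_{1\le j\le k}z_{2^jc}|^5$ and $C|\sum_{j>k}z_{2^jc}|^5$. We estimate the first in $L^2$ and the second in $L^1$. By Bernstein's inequality and H\"older's inequality for sums,
\[
\|P_\lambda F''\|_2\lesssim\Big(\sum_{1\le j\le k}\|z_{2^jc}\|_{10}\Big)^5+\lambda^{\frac32}\Big(\sum_{j>k}\|z_{2^jc}\|_5\Big)^5\lesssim\ep^2\lambda\sum_{j\ge1}2^{-\frac{|j-k|}{10}}n_j^3 .
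\]
Let $x_j=c^2\int n_j^3dt$. Using \eqref{omega} for $f(\psi_l)$ and $F'$, we arrive at
\begin{equation}\label{force}
c\|P_\lambda f(\psi)\|_{L^1L^2}\le C_\ep+C\ep^3\mathcal X+C\ep^22^k\sum_{j\ge1}2^{-\frac{|j-k|}{10}}x_j .
\end{equation}

Now divide $[0,T_c]$ into intervals $J$ such that
\[
|J|\le\ep^{\frac43}2^{-\frac{5k}9},\qquad c\int_J\|P_\lambda f(\psi)\|_2\,dt\le\ep .
\]
This can be done with at most $C_\ep2^{5k/9}+\ep^{-1}c\|P_\lambda f(\psi)\|_{L^1L^2}$ intervals. On each of them, apply \eqref{strh} with $F_1=i\Lambda^{-1}f(\psi)$ and $F_2=\Gamma$. All three terms in the parentheses are $O(\ep/\lambda)$, so $\int_Jn_k^3dt\lesssim\ep^3(c\lambda)^{-1}$. Summing over $J$ and using \eqref{force}, we get
\[
x_k\le(C_\ep+C\ep^5\mathcal X)2^{-\frac{4k}9}+C\ep^4\sum_{j\ge1}2^{-\frac{|j-k|}{10}}x_j .
\]
For small $\ep$, the operator in the last term has norm at most $1/2$ both on $\ell^\infty$ and for the norm $\sup_k2^{k/20}|x_k|$. The sequence $(x_k)$ is bounded for each $c$. We may therefore iterate the inequality to obtain $x_k\le(C_\ep+C\ep^5\mathcal X)2^{-k/20}$. Consequently
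\[
\mathcal Y\le\Big(\sum_{k\ge1}x_k^{1/3}\Big)^3\le C_\ep+C\ep^5\mathcal X .
\]
With \eqref{X} and Lemma \ref{limsys}(i), this proves the proposition.
\end{proof}

\subsection{Convergence in weaker norms}

\begin{lem}\label{L2}
We have $\|v-u\|_2+\|\nabla(A_0-\Phi)\|_2+\|(1-\PP)E+\nabla\Phi\|_2=o(1)$.
\end{lem}

\begin{proof}
The symbols of $c^2(\Lambda-1)+\frac12\Delta$ and $\Lambda^{\pm1}-1$ are $O(|\xi|^3/c)$ and $O(|\xi|/c)$, respectively. So Lemma \ref{gauge} gives
\[
\partial_tv=-\tfrac i2\Delta v-\Phi_vv+ie^{-ic^2t}f\big(\re(e^{ic^2t}v)\big)+o(1)\quad\text{in }H^{-2}.
\]
Set $v(t)=v(T_c)$ for $t>T_c$. By the Arzel\`a-Ascoli theorem, every subsequence has a further subsequence along which $T_c\to T_\infty$ and $v\to w$ uniformly on $[0,T]$, weakly in $H^1$ and strongly in $L^5_{loc}$. For each $t$ we have $\Phi_v\rightharpoonup\Phi_w$ in $L^6$. In the term containing $f$, we may replace $v$ by $w$ with an error $o(1)$ in $L^1_{loc}$ and then use \eqref{avg}. Hence $w$ solves \eqref{lim} on $[0,T_\infty]$. By \eqref{boot} and Lemma \ref{limsys}(ii), $w=u$ there.

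It follows that $\la v-u,u\ra=o(1)$ on $[0,T_c]$. On the other hand, (E1) implies
\[
\|v\|_2^2\le\|\psi\|_2^2+\|\chi\|_2^2\le2c^{-2}\En(U^c)+Cc^{-2}=\|u_0\|_2^2+o(1).
\]
Since $\|u\|_2=\|u_0\|_2$, we get $\|v-u\|_2=o(1)$. The other two claims follow from \eqref{Phi}, \eqref{gauss} and \eqref{small}.
\end{proof}

\begin{lem}\label{rad}
We have $\big\||E^f||u|\big\|_{L^1L^2}\to0$ and
\[
\|E\|_2^2+\|B\|_2^2=\|\nabla\Phi\|_2^2+\|(E^f,B^f)(0)\|_2^2+\|\tilde E\|_2^2+\|\tilde B\|_2^2+o(1).
\]
\end{lem}

\begin{proof}
Let $(E',B')=P_{\le\lambda_c}(E^f,B^f)$. By (D2), this field differs from $(E^f,B^f)$ by $o(1)$ in $L^2$. By \eqref{strw}, it tends to zero in $L^6L^3$. As $u\in L^1L^\infty\cap L^\infty L^6$, the first claim follows. By \eqref{maxw},
\[
\Big|\frac d{dt}\big(\la E,E'\ra+\la c\curl A,B'\ra\big)\Big|\lesssim\|(E',B')\|_3 .
\]
Integrating and using \eqref{small}, we find $\la E,E^f\ra+\la B,B^f\ra=\|(E^f,B^f)(0)\|_2^2+o(1)$. Moreover, $\la E^f,\nabla\Phi\ra=0$, and $\la E,\nabla\Phi\ra=-\|\nabla\Phi\|_2^2+o(1)$ by Lemma \ref{L2}. Since $\|(E^f,B^f)\|_2$ is constant, it remains to expand $\|\tilde E\|_2^2+\|\tilde B\|_2^2$.
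\end{proof}

\section{Almost conservation of the particle number}\label{s4}

In this section we keep assumption \eqref{boot} and prove that $\delta=o(1)$.

\subsection{The number identity}
Let $L=1+H/(2c^2)$, so that $R=L^{-1}$, and let
\[
R_0=\big(1-\Delta/(2c^2)\big)^{-1},\qquad a=R_0\psi,\qquad b=R_0\chi=-R_0\Lambda\im z .
\]
Then $\|(a,b)\|_{H^{1+s}}\lesssim c^s$ for $0\le s\le1$, and so $\|(a,b)\|_\infty\lesssim c^{1/2}$. Since $\|A\|_6\lesssim c^{-1}$, we have $\|(H+\Delta)r\|_2\lesssim c^{-1}\|r\|_{H^{3/2}}$. Hence $\mathcal B=(H+\Delta)R_0/(2c^2)$ has norm $O(c^{-3/2})$ on $L^2$, and $\|\mathcal B\psi\|_2+\|\mathcal B\chi\|_2\lesssim c^{-5/2}$. Thus, for large $c$, the self-adjoint operator $R=R_0(1+\mathcal B)^{-1}$ maps $L^2$ to $H^2$ and $H^{-1}$ to $H^1$, and
\begin{equation}\label{res}
\|R\psi-a\|_{H^s}+\|R\chi-b\|_{H^s}\lesssim c^{s-\frac52}\qquad(0\le s\le2).
\end{equation}

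\begin{lem}\label{number}
The function $N$ in \eqref{N} is Lipschitz continuous in $t$, and
\[
c^2\frac{dN}{dt}=-c^2\la f(\psi),R\chi\ra+\frac12\la E_jR\psi,D_jR\psi\ra-\frac12\la E_jR\chi,D_jR\chi\ra .
\]
\end{lem}

\begin{proof}
Here $c$ is fixed. Let $r$ be $\psi$ or $\chi$, and let $w=Rr$. Then $r$ is bounded in $L^2$ and Lipschitz in $H^{-1}$, while $A-A(0)$ is Lipschitz in $L^2$ and continuous in $L^3$. So $L(t):H^1\to H^{-1}$ is norm continuous. Hence $w$ is bounded in $H^2$ and continuous in $H^1$, and thus also continuous in $L^\infty$. By symmetry of $L$,
\[
\big[\la Rr,r\ra\big]_s^t=\la w(t)+w(s),r(t)-r(s)\ra-\la(L(t)-L(s))w(t),w(s)\ra .
\]
With $A'=A(t)-A(s)$, the last pairing equals
\[
\frac1{2c^2}\Big(\la A_j'w(t),(\partial_j+A_j(t))w(s)\ra+\la(\partial_j+A_j(s))w(t),A'_jw(s)\ra\Big).
\]
Therefore $\la Rr,r\ra$ is Lipschitz, with derivative $2\la w,\partial_tr\ra-c^{-2}\la(\partial_tA_j)w,D_jw\ra$. Since $A_0w\in H^1$ and $A_0$ is skew-symmetric,
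\[
-2\la w,A_0r\ra=2\la A_0w,Lw\ra=c^{-2}\la(D_jA_0)w,D_jw\ra .
\]
As $E=\partial_tA-DA_0$, we conclude that
\[
\frac d{dt}\la Rr,r\ra=2\la Rr,D_tr\ra-c^{-2}\la E_jRr,D_jRr\ra .
\]
Insert $D_t\psi=c^2\chi$ and $D_t\chi=-(c^2+H)\psi-f(\psi)$. The terms of $dN/dt$ which contain neither $E$ nor $f$ are
\[
2c^2\la\psi,\chi\ra-c^2\la R\psi,\chi\ra-\la R\chi,(c^2+H)\psi\ra .
\]
They cancel because $(c^2+H)R=2c^2-c^2R$.
\end{proof}

Let $m$ be the Fourier multiplier with symbol $\big(\frac{c^2+|\xi|^2}{2c^2+|\xi|^2}\big)^{1/2}\in[2^{-1/2},1]$. Define
\begin{gather*}
K=\tfrac12\big(\|m\nabla v\|_2^2+\|E\|_2^2+\|B\|_2^2\big),\qquad\mathcal P=\la E_ja,\partial_ja\ra-\la E_jb,\partial_jb\ra,\\
\mathcal W(t)=\Big[\int W(\psi)\,dx\Big]_0^t-c^2\int_0^t\la f(\psi),b\ra\,ds .
\end{gather*}

\begin{lem}\label{balance}
We have $[K]_0^t=[\En]_0^t-\mathcal W(t)-\frac12\int_0^t\mathcal P\,ds+o(1)$.
\end{lem}

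\begin{proof}
By \eqref{res} and $\|A\psi\|_2\lesssim c^{-1}$, we may replace $R$ by $R_0$ and $D\psi$ by $\nabla\psi$ in $\En-c^2N$, with an error $O(c^{-1/2})$. The identities
\[
-\Delta-c^2(1-R_0)=c^2(1-R_0)\Lambda^2=-m^2\Delta
\]
then give $\En-c^2N=K+\int W(\psi)\,dx+o(1)$.

Now integrate Lemma \ref{number}. By \eqref{res} and the bounds on $a$ and $b$, the terms containing $E$ add up to $\frac12\mathcal P+O(c^{-1/2})$. Moreover $\|\psi_l\|_{10}^5\lesssim\beta^{1/2}$ by \eqref{GN}, so that
\[
c^2|\la f(\psi),R\chi-b\ra|\lesssim c^{-\frac12}\big(1+\|\psi_l\|_{10}^5\big)+c^{\frac12}\|\psi_h\|_6^5\lesssim c^{-\frac12}\beta .
\]
Proposition \ref{beta} completes the proof.
\end{proof}

\subsection{Estimates of the oscillatory terms}
Let $\psi_*,\chi_*$ denote $\psi_\theta,\chi_\theta$ from \eqref{theta} at $\theta=c^2t$. We call
\[
\psi-\psi_*,\quad a-\psi_*,\quad b-\chi_*,\quad\psi_l-\psi_*,\quad a_l-\psi_*,\quad b_l-\chi_*
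\]
the \emph{remainders}, and the last three the \emph{low remainders}. Up to sign, each is the real or imaginary part of $e^{ic^2t}(Mv-u)$, where the multipliers $M$ are uniformly bounded and their symbols tend to $1$ pointwise. The set $u([0,T])$ is compact in $H^1$. So by Lemma \ref{L2}, there is a function $d=\delta+o(1)\ge\delta$ such that every remainder $r$ satisfies
\begin{equation}\label{rem}
\|r\|_2=o(1),\qquad\|r\|_{H^1}+\|z_h\|_{H^1}+c\|\psi_h\|_2+c\|b_h\|_2\lesssim d .
\end{equation}
For a low remainder we have $\|\nabla r\|_6\lesssim\beta^{1/2}$. Thus \eqref{GN} gives
\begin{equation}\label{low}
\|r\|_\infty^4\lesssim\beta d^2,\qquad\|r\|_\infty\le o(1)\beta^{1/2}.
\end{equation}
The kernels of $R_0$ and $R_0\Lambda$ have $L^{6/5}$ norm $O(c^{1/2})$. Hence
\begin{equation}\label{sup}
\|(a_h,b_h)\|_\infty\lesssim c^{\frac12}\|z_h\|_6\le c^{-\frac16}\beta^{\frac13},\qquad\|(u,\psi_l,b_l,b_h)\|_\infty^4\lesssim\beta .
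\end{equation}
Suppose that $k(\theta,t)\in L^2$ is continuous and periodic in $\theta$, with $\sup_\theta\|k\|_2\in L^1(0,T)$. Then for every remainder $r$,
\begin{equation}\label{weak}
\la\partial_jr,k(c^2t,t)\ra\to0\quad\text{and}\quad\|P_{>c/2}k(c^2t,t)\|_2\to0\quad\text{in }L^1(0,T_c).
\end{equation}
Indeed, $\partial_jr\rightharpoonup0$ in $L^2$ and $k(\cdot,t)$ has compact range for fixed $t$, so dominated convergence applies.

For functions of time, we write $F\simeq\tilde F$ if
\[
\Big|\int_0^t(F-\tilde F)\,ds\Big|\le o(1)+C\int_0^t\beta d^2\,ds\qquad(0\le t\le T_c).
\]

\begin{lem}\label{pair}
We have $\mathcal P\simeq0$.
\end{lem}

\begin{proof}
By \eqref{low} and \eqref{sup}, $a-\psi_*$ and $b-\chi_*$ tend to zero in $L^1L^\infty$. Extending $\wedge$ complex bilinearly, we obtain
\[
\mathcal P\simeq\la E_j\psi_*,\partial_j(a-\psi_*)\ra-\la E_j\chi_*,\partial_j(b-\chi_*)\ra+\big\la E_j,\re\big(e^{2ic^2t}u\wedge\partial_ju\big)\big\ra .
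\]
In the first two terms, write $E=\tilde E+E^f-\nabla\Phi$. The contribution of $\tilde E$ is $O(\|u\|_\infty d^2)=O(\beta d^2)$. Those of $E^f$ and $\nabla\Phi$ tend to zero in $L^1(0,T_c)$, by Lemma \ref{rad} and \eqref{weak}.

For the last term, note that $\|\partial_tE\|_{H^{-1}}\lesssim c$ by \eqref{maxw}. Integration by parts gives $\int_0^te^{2ic^2s}\la E,\varphi\ra\,ds=O(c^{-1})$ for each fixed $\varphi\in C_c^\infty(\R^{1+3};\g^3)$. Since $E$ is bounded in $L^\infty L^2$ and $u\wedge\nabla u\in L^1L^2$, the claim follows by density.
\end{proof}

\begin{lem}\label{pot}
We have
\[
\Big|\mathcal W(t)-\int_0^tq_\av\,ds\Big|\le o(1)+Cd(t)^6+C\int_0^t\beta d^2\,ds .
\]
\end{lem}

\begin{proof}
Using a radial cutoff, write $W=W_0+W_1$. Both parts are $G$-invariant, $W_0\in C_c^2(V)$, and $W_1\in C^3(V)$ satisfies $|\nabla^kW_1(y)|\lesssim|y|^{6-k}$ for $0\le k\le3$. Let $f_i=\nabla W_i$. We have
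\[
|W_1(\psi)-W_1(\psi_l)|\lesssim\big(|u|^5+|\psi-\psi_*|^5+|\psi_h|^5\big)|\psi_h| .
\]
The integral of the right side is at most $o(1)+Cd^6$. Indeed, $\psi_h$ is bounded in $L^6$ and is $o(1)$ in $L^2$, while $|u|^5$ stays in a compact subset of $L^{6/5}$. Since $d(0)\to0$, it suffices by \eqref{avg} to prove
\begin{equation}\label{goal}
Z:=\frac d{dt}\int\big(W_0(\psi)+W_1(\psi_l)\big)dx-c^2\la f(\psi),b\ra\simeq q(c^2t,t).
\end{equation}

We use $\partial_t\psi=c^2\chi-A_0\psi$, the identity $c^2\chi=c^2b-\frac12\Delta b$, and the invariance of $W_0$ and $W_1$. They give
\begin{equation}\label{Z}
Z=\tfrac12\la\nabla f_0(\psi),\nabla b\ra+\tfrac12\la\nabla f_1(\psi_l),\nabla b_l\ra-Z_1-Z_2,
\end{equation}
where
\[
Z_1=\la f_1(\psi_l),A_0\psi_h-(A_0\psi)_h\ra,\qquad Z_2=c^2\la f_1(\psi_l),b_h\ra+c^2\la f_1(\psi)-f_1(\psi_l),b\ra .
\]
We have $\|\psi_h\|_3\lesssim c^{-1/2}$ and $\|A_0\psi\|_{\dot H^{1/2}}\lesssim\|\nabla(A_0\psi)\|_{3/2}\lesssim1$. Hence $|Z_1|\lesssim c^{-1/2}\beta^{1/2}$, and $Z_1\simeq0$.

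To treat $Z_2$, let $\mathbf y=(\psi_l,b_l)$, $\mathbf y_*=(\psi_*,\chi_*)$ and $\mathcal F(y,y')=(f_1'(y)y',f_1(y))$. The map $\mathcal F$ is of class $C^1$ and $|\mathcal F'(\mathbf y)|\lesssim|\mathbf y|^4$. We claim that
\begin{equation}\label{kappa}
\kappa(t):=\|\mathcal F'(\mathbf y)-\mathcal F'(\mathbf y_*)\|_\infty\simeq0 .
\end{equation}
By \eqref{low}, $\|\mathbf y-\mathbf y_*\|_\infty\to0$ in $L^2(0,T_c)$. Since $|\mathbf y_*|=|u|$ and $\mathcal F'$ is uniformly continuous on bounded sets, $\kappa\to0$ in measure. Again by \eqref{low},
\[
\kappa\le\min\{\kappa,C\|u\|_\infty^4\}+C\beta d^2 .
\]
The minimum tends to zero in $L^1$ by dominated convergence, which proves \eqref{kappa}.

Taylor's formula, \eqref{rem} and \eqref{sup} give
\begin{align*}
\big|Z_2-c^2\la\mathcal F(\mathbf y),(\psi_h,b_h)\ra\big|&\lesssim c^2\int\big(|\psi_l|^4|\psi_h||b_h|+|\psi_l|^3|b||\psi_h|^2\big)dx+c^2\|\psi_h\|_6^5\|b\|_6\\
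&\lesssim\beta d^2 .
\end{align*}
The pair $(\psi_h,b_h)$ has frequencies at least $c$, and
\[
\nabla\mathcal F(\mathbf y)=\mathcal F'(\mathbf y)\nabla(\mathbf y-\mathbf y_*)+\big(\mathcal F'(\mathbf y)-\mathcal F'(\mathbf y_*)\big)\nabla\mathbf y_*+\nabla\mathcal F(\mathbf y_*).
\]
Therefore
\[
c^2|\la\mathcal F(\mathbf y),(\psi_h,b_h)\ra|\lesssim d\,\|P_{>c/2}\nabla\mathcal F(\mathbf y)\|_2\lesssim\beta d^2+\kappa+\|P_{>c/2}\nabla\mathcal F(\mathbf y_*)\|_2 .
\]
Since $\|\nabla\mathcal F(\psi_\theta,\chi_\theta)\|_2\lesssim\|u\|_\infty^4$, it follows from \eqref{weak} and \eqref{kappa} that $Z_2\simeq0$.

The first two terms of \eqref{Z} have the form
\[
\tfrac12\la f_i'(\psi_*+r)\nabla(\psi_*+r),\nabla(\chi_*+r')\ra\qquad(i=0,1),
\]
where $r,r'$ are remainders. Expand the gradients. The term containing both $\nabla r$ and $\nabla r'$ is $O(\beta d^2)$. In the other three terms we replace $f_i'(\psi_*+r)$ by $f_i'(\psi_*)$, at the cost of
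\[
C\big\||f_i'(\psi_*+r)-f_i'(\psi_*)|\,|\nabla u|\big\|_2 .
\]
For $i=1$, this is $O(\kappa)$. For $i=0$, it is bounded and tends to zero for each $t$, because $f_0'$ is bounded and uniformly continuous and $\|r\|_2\to0$. The terms which are now linear in $\nabla r$ or $\nabla r'$ tend to zero in $L^1$ by \eqref{weak}. The remaining terms add up to $q(c^2t,t)$. This proves \eqref{goal}.
\end{proof}

\subsection{Convergence in the energy space}

\begin{prop}\label{conv}
If $\ep$ is small enough, then \eqref{boot} implies
\[
\sup_{0\le t\le T_c}\big(\delta(t)+\En(U^c)-\En(U(t))\big)\to0 .
\]
\end{prop}

\begin{proof}
By Lemma \ref{L2} and the compactness of $u([0,T])$ in $H^1$, we have $\la m^2\nabla(v-u),\nabla u\ra=o(1)$ and $\|m\nabla u\|_2^2=\frac12\|\nabla u\|_2^2+o(1)$. With Lemma \ref{rad}, this gives
\[
K=\tfrac14\|\nabla u\|_2^2+\tfrac12\|\nabla\Phi\|_2^2+\tfrac12\|(E^f,B^f)(0)\|_2^2+Q+o(1),
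\]
where $Q=\frac12(\|m\nabla(v-u)\|_2^2+\|\tilde E\|_2^2+\|\tilde B\|_2^2)$. Here $Q(0)\to0$, and $\delta^2\lesssim Q+o(1)$ by \eqref{small} and Lemma \ref{L2}.

Insert this into Lemma \ref{balance} and apply Lemmas \ref{pair} and \ref{pot}. By \eqref{limen}, the integrals of $q_\av$ cancel, and we are left with
\[
\delta(t)^2+\En(U^c)-\En(U(t))\le o(1)+C\delta(t)^6+C\int_0^t\beta\delta^2\,ds .
\]
The energy difference is nonnegative by (E1). If $C\ep^4\le\frac12$, the sixth power is absorbed by the left side. Gronwall's inequality and Proposition \ref{beta} finish the proof.
\end{proof}

\section{The nonrelativistic limit}\label{s5}

It remains to remove assumption \eqref{boot} and to construct the solutions. Since solutions are only weakly continuous, we first examine the energy under weak convergence.

\subsection{Weak limits of states}
Fix $C_W\ge1$ with $W(y)\ge-C_W(|y|^2+|y|^6)$. Define $c_0,\sigma_0>0$ by $c_0^2=4C_W$ and $C_W\sigma_0^4=S/4$. Note that $\gamma\le C_W$.

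\begin{lem}\label{lsc}
Fix $c\ge c_0$. Let $U_k$ be states with $\alpha(A_k)$ bounded and $U_k\rightharpoonup U$ in $\mathcal H$. Put $r_k=\psi_k-\psi$ and $\ell_k=\|\Theta(U_k)-\Theta(U)\|_2$. Then $U$ is a state and, as $k\to\infty$,
\begin{equation}\label{kato}
c^2\|r_k\|_2^2+S\|r_k\|_6^2\le\ell_k^2+o(1).
\end{equation}
Moreover, $\En(U_k)-\En(U)\ge\frac14\ell_k^2+o(1)$ in each of the following cases:
\begin{itemize}
\item[(a)] $\limsup\|r_k\|_6\le\sigma_0$;
\item[(b)] $\|r_k\|_2\to0$ and $\gamma\limsup\|r_k\|_6^4\le S/4$.
\end{itemize}
\end{lem}

\begin{proof}
By Rellich's theorem, $U$ is a state, $\Theta(U_k)\rightharpoonup\Theta(U)$ in $L^2$, and $|A_k-A|^2\rightharpoonup0$ in $L^3$. Thus $(A_k-A)\psi\to0$ in $L^2$. So the third component of $\Theta(U_k)-\Theta(U)$ is $(\nabla+A_k)r_k+o(1)$, and \eqref{kato} follows from the diamagnetic inequality $|\nabla|r_k||\le|(\nabla+A_k)r_k|$.

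For each $\eta>0$ we have $|W(y+y')-W(y)|\le\eta(|y|^2+|y|^6)+C_\eta(|y'|^2+|y'|^6)$. Hence the Brezis-Lieb lemma \cite{BL} gives
\[
\En(U_k)-\En(U)=\tfrac12\ell_k^2+\int W(r_k)\,dx+o(1).
\]
In case (a), the integral is at least $-\frac14(c^2\|r_k\|_2^2+S\|r_k\|_6^2)+o(1)$, by the choice of $c_0$ and $\sigma_0$. The same holds in case (b), since $W(y)\ge-C_\eta|y|^2-(\gamma+\eta)|y|^6$ for every $\eta>0$. We conclude by \eqref{kato}.
\end{proof}

The next proposition is proved in Appendix \ref{app}.

\begin{prop}\label{local}
Let $c\ge c_0$. Every state with $\alpha(A)<\ep_0$ is the initial state of a solution on some interval $[0,\tau]$ with $\tau>0$.
\end{prop}

\subsection{Proof of Theorem \ref{main}}
Fix $\ep$ as in Proposition \ref{conv}, with $2\ep S^{-1/2}\le\sigma_0$. That proposition holds for every subsequence and every choice of solutions and times $T_c$. Hence there are numbers $\eta_c\to0$ with the following property: if a solution with initial state $U^c$ satisfies $\delta\le\ep$ on $[0,t]\subset[0,T]$, then
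\begin{equation}\label{eta}
\delta(s)+\En(U^c)-\En(U(s))\le\eta_c\qquad(0\le s\le t).
\end{equation}

Let $c$ be large, and let $U$ be any solution with initial state $U^c$ on an interval $I\subset[0,T]$. We claim that $\delta\le\ep$ on $I$. The function $\delta$ is lower semicontinuous and $\delta(0)<\ep$. If the claim fails, there is therefore a largest $t_1<\sup I$ such that $\delta\le\ep$ on $[0,t_1]$. The map $\psi$ is continuous in $L^2$. So (E1), (E2), \eqref{eta} and Lemma \ref{lsc}(b) give
\[
\limsup_{s\downarrow t_1}\|\Theta(U(s))-\Theta(U(t_1))\|_2^2\le4\eta_c .
\]
Since $\psi$ and $A-A(0)$ are continuous in $L^3$, the function $\alpha(A)$ is continuous and $A\psi$ is continuous in $L^2$. Also $\|\Lambda^{-1}r\|_{H^1}\le c\|r\|_2$. It follows that
\[
\limsup_{s\downarrow t_1}\delta(s)\le\eta_c+C\eta_c^{1/2}<\ep,
\]
with an absolute constant $C$. This contradicts the choice of $t_1$, and the claim is proved. The convergence statements now follow from \eqref{eta} and Lemma \ref{L2}.

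We turn to existence. Suppose first that $I=[0,t_1)$. By the claim, $U$ is bounded in $\mathcal H$ and $A_0$ is bounded in $\dot H^1$. By the equations, $U$ has a weak limit $U(t_1)$. It satisfies $\delta(t_1)\le\ep$, so $\limsup_{s\uparrow t_1}\|\psi(s)-\psi(t_1)\|_{H^1}\le2\ep$. Lemma \ref{lsc}(a) gives (E1) at $t_1$. Thus $U$ is a solution on $[0,t_1]$.

Suppose next that $I=[0,t_1]$ with $0\le t_1<T$. Then $\alpha(A(t_1))<\ep_0$, and we can continue $U$ by Proposition \ref{local}. The concatenation satisfies (E1) and (E2). By Zorn's lemma, every solution has a maximal extension within $[0,T]$. By the last two observations, this extension is defined on all of $[0,T]$. \qed

\subsection{Proof of Theorem \ref{abel}}
Take $G=U(1)$, $V=\C$ and $f=-g$, where $X\in\g=\R$ acts as multiplication by $iX$. Then $y\wedge y'=\im(\overline yy')$, and (W) holds. An element $u$ of the complexification of $V$ is a pair $(y,y')=(\re u,\im u)\in\C^2$. The map
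\[
u\mapsto(v_+,v_-)=\tfrac12\big(y+iy',\ \overline y+i\overline{y'}\big)
\]
is a complex linear isomorphism onto $\C^2$. It sends the function $v$ of \eqref{zv} to $(v^c_+,v^c_-)$. In these coordinates $X$ acts as $(iX,-iX)$, and
\[
\re u\wedge\im u=|v_-|^2-|v_+|^2,\qquad\re(e^{i\theta}u)=e^{i\theta}v_++e^{-i\theta}\overline{v_-}.
\]
Hence $\Phi_u=\phi_{v_-}-\phi_{v_+}$, and $2i\Phi_uu$ has components $2(\phi_{v_\pm}-\phi_{v_\mp})v_\pm$. Since $g$ commutes with rotations and with conjugation, $2f_\av(u)$ has components
\[
-\frac1{2\pi}\int_0^{2\pi}e^{-i\theta}g(e^{i\theta}v_\pm+e^{-i\theta}\overline{v_\mp})\,d\theta=-\frac1{2\pi}\int_0^{2\pi}g(v_\pm+e^{i\theta}\overline{v_\mp})\,d\theta .
\]
So \eqref{lim} is exactly \eqref{SP}, and Theorem \ref{main} applies. \qed

\appendix
\section{Construction of local solutions}\label{app}

Here we prove Proposition \ref{local} by a Galerkin scheme which preserves the energy and the Gauss law. The number $c$ is fixed, and $U^0=(\psi^0,\chi^0,A^0,E^0)$ is the given state.

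\emph{Step 1: the approximate system.} By \eqref{ell}, a state with $\alpha(A)\le2\ep_0$ is determined by $(\psi,\chi,A,e)$, where $e=\PP E$ is an arbitrary divergence free field in $L^2$. Indeed, $E=e-\nabla\varphi$, where $\varphi\in\dot H^1$ solves
\[
D_j\partial_j\varphi=[A_j,e_j]+\psi\wedge\chi\in L^{6/5}.
\]
Define $A_0\in\dot H^1$ by $\partial_jD_jA_0=-\dv E$. By Rellich's theorem and uniqueness, the map $(\psi,\chi,A,e)\mapsto(E,A_0)$ is weakly sequentially continuous. The expressions which (YMH) prescribes for the time derivatives of $\psi,\chi,A,E$ are
\begin{align*}
\mathcal Z_1&=c^2\chi-A_0\psi, & \mathcal Z_2&=-A_0\chi-(c^2+H)\psi-f(\psi),\\
\mathcal Z_3&=E+DA_0, & \mathcal Z_4&=-[A_0,E]-c\curl_AB-\psi\wedge D\psi .
\end{align*}
Note that $\dv\mathcal Z_3=0$. Denote a variation by a prime. The Gauss law gives
\[
\la E,E'\ra=\la\mathcal Z_3,e'\ra+\la A_0,D_jE'_j\ra,\qquad D_jE_j'=-[A_j',E_j]-\psi'\wedge\chi-\psi\wedge\chi' .
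\]
Adding the variations of the other terms of the energy, we find
\begin{equation}\label{ham}
\En'=\la\mathcal Z_1,\chi'\ra-\la\mathcal Z_2,\psi'\ra+\la\mathcal Z_3,e'\ra-\la\mathcal Z_4,A'\ra .
\end{equation}

Choose increasing finite dimensional spaces $X_k\subset C_c^\infty(\R^3;V)$ whose union is dense in $H^1$. Choose similar spaces $Y_k$ of divergence free fields, whose union is dense in $\PP H^1(\R^3;\g^3)$. Let $\Pi_k$ be the $L^2$ projection onto $\mathcal V_k=X_k\times X_k\times Y_k\times Y_k$. On the affine space $(\psi^0,\chi^0,A^0,\PP E^0)+\mathcal V_k$, we solve the ordinary differential equation
\[
\partial_t(\psi,\chi,A,e)=\Pi_k(\mathcal Z_1,\mathcal Z_2,\mathcal Z_3,\mathcal Z_4),\qquad U_k(0)=U^0 .
\]
By \eqref{ham}, $\En(U_k(t))=\En(U^0)$.

\emph{Step 2: passage to the limit.} Consider the region
\[
\|\Theta(U)-\Theta(U^0)\|_2\le1,\qquad\|\psi-\psi^0\|_6\le\sigma_0/2,\qquad\alpha(A)\le\ep_0,
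\]
which is bounded in $\mathcal H$. While $U_k$ stays in it, $\partial_t\psi_k$ and $\partial_tA_k$ are bounded in $L^2$. Moreover, the pairings of $\chi_k$ and $e_k$ with a fixed element of $X_j$ or $Y_j$ are uniformly Lipschitz for $k\ge j$.

Suppose that the first times $t_k$ at which one of the three inequalities becomes an equality tend to zero along a subsequence. Then $U_k(t_k)\rightharpoonup U^0$ and $\|A_k(t_k)-A^0\|_3\to0$. By Lemma \ref{lsc}(a) and \eqref{kato}, $\Theta(U_k(t_k))\to\Theta(U^0)$ in $L^2$ and $\psi_k(t_k)\to\psi^0$ in $L^6$. This is a contradiction. Hence all $U_k$ stay in the region on a common interval $[0,\tau]$.

Along a subsequence, $U_k(t)\rightharpoonup U(t)$ for all $t\in[0,\tau]$, where $U$ is a weakly continuous curve of states. Each $\mathcal Z_i$ passes to the limit by Rellich's theorem. We obtain the equations for $\psi$, $\chi$ and $A$, together with $\partial_t\PP E=\PP\mathcal Z_4$ in $H^{-1}$. Since $\|\psi(t)-\psi^0\|_6\le\sigma_0/2$, condition (E2) holds, and Lemma \ref{lsc}(a) gives (E1).

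\emph{Step 3: the longitudinal equation.} Let $\mathcal T$ be the space of functions in $L^\infty H^1\cap W^{1,\infty}L^2$ with compact time support in $(0,\tau)$. We must show that
\[
\mathcal R(Y)=\int_0^\tau\big(\la E,\partial_tY\ra+\la\mathcal Z_4,Y\ra\big)dt
\]
vanishes for every test field $Y$. By Step 2, it vanishes for all divergence free $Y\in\mathcal T$.

Given a test field $Y$, solve $\partial_jD_j\vartheta=\dv Y$ at each time. By \eqref{ell}, $\vartheta$ is bounded in $\dot H^1\cap\dot H^2\subset L^\infty$. Since $\partial_tA\in L^\infty L^2$, it is also Lipschitz in $\dot H^1$. It follows that $D\vartheta,\ \vartheta\psi\in\mathcal T$ and $D_t\vartheta\in L^\infty\dot H^1$. As $Y-D\vartheta$ is divergence free, $\mathcal R(Y)=\mathcal R(D\vartheta)$. We now use the identities
\[
D_tD\vartheta=DD_t\vartheta+[E,\vartheta],\qquad c\curl_AD\vartheta=[B,\vartheta],
\]
the invariance of the inner product, and the Gauss law. They give
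\[
\mathcal R(D\vartheta)=\int_0^\tau\big(\la(D_t\vartheta)\psi,\chi\ra-\la(D_j\vartheta)\psi,D_j\psi\ra\big)dt .
\]
By the first line of (YMH) and the invariance of $W$, the integrand equals $\frac d{dt}\la\vartheta\psi,\chi\ra$. Hence $\mathcal R(Y)=0$, and $U$ is a solution. \qed

\end{document}
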